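# An elementary proof of the fine approximation theorem for convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naszódi, Nazarov and Ryabogin proved that for every convex body $K\subset\mathbb R^d$ with center of mass at the origin there is a polytope $P$ with $e^{O(d)}\varepsilon^{-(d-1)/2}$ vertices such that $(1-\varepsilon)K\subset P\subset K$. We give a short proof with explicit constants. The vertices are chosen greedily, and a Gram determinant counts the steps. Neither the Blaschke–Santaló inequality nor its reverse is used.

## 1. Introduction

A *convex body* is a compact convex subset of $\mathbb R^d$ with non-empty interior.

**Theorem.** *Let $K\subset\mathbb R^d$ be a convex body with center of mass at the origin, and let $0<\varepsilon<\frac12$. Then there is a convex polytope $P$ with at most*
$$20\cdot 82^d\,\varepsilon^{-\frac{d-1}{2}}$$
*vertices such that $(1-\varepsilon)K\subset P\subset K$.*

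### Previous results

The constructions of Dudley [5] and of Bronshtein and Ivanov [4] give $d^{O(d)}\varepsilon^{-(d-1)/2}$ vertices. For symmetric bodies, Barvinok [2] obtained a bound of the form $\big(C\varepsilon^{-1/2}\log\frac1\varepsilon\big)^d$. The bound $e^{O(d)}\varepsilon^{-(d-1)/2}$ is due to Naszódi, Nazarov and Ryabogin [8]. The Euclidean ball shows that it is optimal up to the factor $e^{O(d)}$.

We know of two earlier proofs of this bound.

- The original proof [8] puts $K$ in a standard position, deforms it into a uniformly convex body, and discretizes its caps by a Bronshtein–Ivanov net. It then pierces the caps by Rogers' random construction, using a measure built from $K$ and its polar.
- Arya, da Fonseca and Mount [1] gave a simpler construction from a maximal packing of Macbeath regions. Their analysis relates the volumes of caps and Macbeath regions in $K$ to those in its polar. It also yields a covering theorem, which we do not reprove.

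Both proofs depend on the Blaschke–Santaló inequality and on its much deeper reverse, the Bourgain–Milman theorem [3].

### What is new

The contribution of this paper is an elementary proof of the full theorem, with explicit constants. It needs no polar bodies, special position, smoothing or random construction. For symmetric bodies it uses only Chebyshev polynomials, linear algebra and affine changes of variables (Sections 2–4). The general case follows by a short covering argument (Section 5), whose only further input is the Brunn–Minkowski inequality.

Here is the idea. To a body $B$ we attach the Gram determinant $D(B)$, in $L^2(B)$, of the monomials of degree up to about $d/\sqrt\varepsilon$. Start with $(1-\varepsilon)K$ and add the vertices one at a time. Each new vertex multiplies $D$ by at least $2^d$. On the other hand, the total growth of $D$ from $(1-\varepsilon)K$ to $K$ is known exactly, by scaling. Up to a factor $e^{O(d)}$, the number of steps is therefore at most
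$$\varepsilon\cdot(\text{degree})\cdot(\text{number of monomials})\approx\varepsilon\cdot\varepsilon^{-1/2}\cdot\varepsilon^{-d/2}=\varepsilon^{-(d-1)/2}.$$

### Sources of the ingredients

The use of Chebyshev polynomials and of the dimension of a polynomial space in this problem comes from Barvinok [2]. The polynomial in Lemma 1 is the classical Chebyshev approximation to $1/s$. Integrating a polynomial that peaks near an extremal point is the "needle polynomial" technique; see, for example, [9].

Greedy selection and determinant potentials are standard tools. In particular, Milo [7] recently bounded the length of a greedy sequence by telescoping determinants, to reprove Barvinok's *coarse* approximation bound for symmetric bodies. His matrices are weighted finite sums over the selected vectors. Ours are moment matrices of the growing convex hull, and their behavior under homotheties is what gives the sharp bound in the fine regime.

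Lemma 4 is due to Milman and Pajor [6]. We include its short, known proof.

**Notation.** Throughout, $0<\varepsilon<\frac12$ and $m=\lceil 4/\sqrt\varepsilon\,\rceil$, so that
$$4/\sqrt\varepsilon\le m\le 5/\sqrt\varepsilon.$$

## 2. A polynomial

**Lemma 1.** *There is a real polynomial $q$ of degree $m-1$ such that*
$$q(s/8)\ge 4q(s)>0\qquad\text{for all } s\in[\varepsilon,2].$$

*Proof.* Let $T_m$ be the Chebyshev polynomial of degree $m$, so that $T_m(\cos t)=\cos mt$ and $T_m(\cosh t)=\cosh mt$. In particular, $|T_m|\le1$ on $[-1,1]$. Put $\delta=\varepsilon/8$. Comparing Taylor series gives $\cosh mt-1\ge m^2(\cosh t-1)$, and hence
$$T_m(1+\delta)\ge 1+m^2\delta\ge3.$$
Define
$$q(s)=\frac1s\left(1-\frac{T_m(1+\delta-s)}{T_m(1+\delta)}\right).$$
The expression in parentheses vanishes at $s=0$, so $q$ is a polynomial of degree $m-1$. For $s\in[\delta,2]$ we have $|1+\delta-s|\le1$, and therefore
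$$\frac{2}{3s}\le q(s)\le\frac{4}{3s}.$$
If $s\in[\varepsilon,2]$, then both $s$ and $s/8$ lie in $[\delta,2]$. Thus $q(s/8)\ge\frac{16}{3s}\ge4q(s)>0$. ∎

## 3. A determinant

Let $V$ be the space of real polynomials on $\mathbb R^d$ of total degree at most $d(m-1)$. The monomials $u^\alpha$ with $|\alpha|\le d(m-1)$ form a basis of $V$, and their number is
$$N=\binom{dm}{d}\le(em)^d.$$
For a convex body $B$, let $D(B)$ be the determinant, in this basis, of the positive definite quadratic form $p\mapsto\int_Bp^2$:
$$D(B)=\det\left(\int_B u^{\alpha+\beta}\,du\right)_{|\alpha|,|\beta|\le d(m-1)}>0.$$

**Monotonicity.** If $B\subset B'$ are convex bodies and $0\ne p\in V$, then
$$\frac{D(B')}{D(B)}\ \ge\ \frac{\int_{B'}p^2}{\int_Bp^2}\ \ge\ 1.\tag{1}$$
Indeed, the ratio of the determinants does not depend on the basis. Choose a basis in which the form of $B$ is the identity and the form of $B'$ is diagonal, with entries $\lambda_1,\dots,\lambda_N$. Every $\lambda_i$ is at least $1$, because $B\subset B'$. Hence $\prod_i\lambda_i\ge\max_i\lambda_i\ge\int_{B'}p^2\big/\int_Bp^2$.

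**Scaling.** Replacing $B$ by $rB$ multiplies the $(\alpha,\beta)$ entry of the matrix by $r^{|\alpha|+|\beta|+d}$. Since $2|\alpha|+d\le2dm$, for $0<r\le1$ we get
$$D(rB)=r^{\sum_\alpha(2|\alpha|+d)}D(B)\ \ge\ r^{2dmN}D(B).\tag{2}$$

The next lemma is the key step.

**Lemma 2.** *Let $B$ be a convex body, and let $f$ be a linear functional with $-1\le f\le1-\varepsilon$ on $B$. Let $x$ be a point with $f(x)=1$, and put $B'=\operatorname{conv}(B\cup\{x\})$. Then $D(B')\ge2^dD(B)$.*

*Proof.* Put
$$p(u)=q\big(1-f(u)\big)^d,\qquad h(u)=\tfrac78x+\tfrac18u.$$
Then $p\in V$, and $h(B)\subset B'$ by convexity. For $u\in B$, the number $s=1-f(u)$ lies in $[\varepsilon,2]$, and $1-f(h(u))=s/8$. Lemma 1 thus gives $p(h(u))\ge4^dp(u)>0$. Consequently,
$$\int_{B'}p^2\ \ge\ \int_{h(B)}p^2\ =\ 8^{-d}\int_Bp(h(u))^2\,du\ \ge\ 8^{-d}\,16^d\int_Bp^2\ =\ 2^d\int_Bp^2.$$
Now apply (1). ∎

## 4. The greedy construction

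Call a linear functional $f$ *admissible* for a convex body $A$ if $\max_Af=1$ and $\min_Af\ge-1$.

**Proposition 3.** *Let $A$ be a convex body containing the origin, possibly on its boundary. There is a set $X\subset A$ of at most $20(5e)^d\varepsilon^{-(d-1)/2}$ points such that every functional admissible for $A$ exceeds $1-\varepsilon$ at some point of $X$.*

*Proof.* Suppose that $x_1,\dots,x_{j-1}\in A$ have been chosen, where $j\ge1$. If some admissible $f$ satisfies $f(x_i)\le1-\varepsilon$ for all $i<j$, choose $x_j\in A$ with $f(x_j)=1$. Otherwise stop: the chosen points have the required property. It remains to bound the number of steps.

Put
$$B_0=(1-\varepsilon)A,\qquad B_j=\operatorname{conv}(B_{j-1}\cup\{x_j\}).$$
All these bodies lie in $A$, because $0\in A$. The functional used at step $j$ takes values in $[-1,1-\varepsilon]$ on $B_0$ and at $x_1,\dots,x_{j-1}$, hence on all of $B_{j-1}$. So Lemma 2 gives $D(B_j)\ge2^dD(B_{j-1})$.

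If $n$ points have been chosen, then by (1) and (2),
$$2^{dn}\ \le\ \frac{D(B_n)}{D(B_0)}\ \le\ \frac{D(A)}{D((1-\varepsilon)A)}\ \le\ (1-\varepsilon)^{-2dmN}\ \le\ 2^{4\varepsilon dmN}.$$
The last step uses $2^{-2\varepsilon}\le1-\varepsilon$, which holds on $[0,\frac12]$ by convexity. Therefore
$$n\ \le\ 4\varepsilon mN\ \le\ 4\varepsilon\cdot\frac5{\sqrt\varepsilon}\cdot\left(\frac{5e}{\sqrt\varepsilon}\right)^d\ =\ 20(5e)^d\,\varepsilon^{-\frac{d-1}2}.\qquad∎$$

This already proves the theorem when $K=-K$. In that case every nonzero functional has a positive multiple that is admissible for $K$. Taking $A=K$, we get $(1-\varepsilon)K\subset\operatorname{conv}X\subset K$ by the separation theorem.

## 5. General bodies

We will find at most $6^d$ bodies inside $K$ such that every functional with $\max_Kf=1$ is admissible for one of them. The center of mass enters through the following lemma.

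**Lemma 4** (Milman–Pajor [6]). *If a convex body $K$ has its center of mass at the origin, then $\operatorname{vol}(K\cap-K)\ge2^{-d}\operatorname{vol}(K)$.*

*Proof.* We may assume that $\operatorname{vol}(K)=1$. Put $M(y)=K\cap(2y-K)$. The function $\rho(y)=2^d\operatorname{vol}(M(y))$ is the density of the midpoint of two independent uniform points of $K$. Thus $\int_K\rho=1$ and $\int_Ky\rho(y)\,dy=0$.

By convexity, $M((1-t)y+ty')\supset(1-t)M(y)+tM(y')$ for $y,y'\in K$ and $0\le t\le1$. By the Brunn–Minkowski inequality,
$$\operatorname{vol}\big((1-t)E+tF\big)\ge\operatorname{vol}(E)^{1-t}\operatorname{vol}(F)^t$$
for convex bodies $E,F$, so $\log\rho$ is concave on the interior of $K$. Jensen's inequality and the bound $a\log a\ge a-1$ now give
$$\log\rho(0)\ \ge\ \int_K\rho\log\rho\ \ge\ \int_K(\rho-1)\ =\ 0.$$
That is, $2^d\operatorname{vol}(K\cap-K)\ge1$. ∎

**Proof of the Theorem.** Let $L=K\cap-K$. Choose a maximal set $Z\subset K$ for which the translates $z+\frac12L$, $z\in Z$, are pairwise disjoint. These translates lie in $\frac32K$, so by Lemma 4,
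$$\#Z\ \le\ 3^d\,\frac{\operatorname{vol}(K)}{\operatorname{vol}(L)}\ \le\ 6^d.\tag{3}$$
By maximality, for every $x\in K$ there is $z\in Z$ with $x-z\in\frac12L-\frac12L=L$.

For $z\in Z$, put
$$A_z=K\cap(z-K).$$
This set contains the origin. It is a convex body, because $0$ is interior to $K$ and so $z/2$ is interior to both $K$ and $z-K$. Let $X_z\subset A_z$ be the set given by Proposition 3, and let
$$P=\operatorname{conv}\bigcup_{z\in Z}X_z\ \subset\ K.$$
The number of vertices of $P$ is at most
$$6^d\cdot20(5e)^d\,\varepsilon^{-\frac{d-1}2}\ \le\ 20\cdot82^d\,\varepsilon^{-\frac{d-1}2}.$$

Let $f$ be a linear functional with $\max_Kf=1$. Choose $x\in K$ with $f(x)=1$, and then $z\in Z$ with $x-z\in L$.

- Since $z-x\in K$, we have $x\in A_z$. Hence $\max_{A_z}f=1$.
- Since $x-z\in K$, we have $f(z)\ge f(x)-1=0$. Every $u\in A_z$ satisfies $z-u\in K$, so $f(u)\ge f(z)-1\ge-1$.

Thus $f$ is admissible for $A_z$, and so $\max_Pf>1-\varepsilon$. By homogeneity, $\max_Pf\ge(1-\varepsilon)\max_Kf$ for every linear functional $f$. The separation theorem gives $(1-\varepsilon)K\subset P$. ∎

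**Remark.** If the origin is an arbitrary interior point of $K$, the first inequality in (3) still holds. The same proof, without Lemma 4, then gives $(1-\varepsilon)K\subset P\subset K$ with at most
$$20\cdot41^d\,\frac{\operatorname{vol}(K)}{\operatorname{vol}(K\cap-K)}\;\varepsilon^{-\frac{d-1}2}$$
vertices.
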